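\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Ls}{\mathfrak s}
\newcommand{\Lu}{\mathfrak u}
\newcommand{\Lz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

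\title[Stiefel manifolds of $k$-frames]{Totally geodesic submanifolds\\ of Stiefel manifolds of $k$-frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the real, complex and quaternionic Stiefel manifolds $V_k(\F^n)$ with their normal metrics, for arbitrary $k$. Every totally geodesic submanifold is shown to be locally a product of Stiefel manifolds and a symmetric space. For $n\ge\max\{2k,\,2+\binom k2\}$ we classify the maximal totally geodesic submanifolds, and they are all reflective. In the real case this bound on $n$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold of a Riemannian manifold is \emph{totally geodesic} if its second fundamental form vanishes. In a symmetric space these submanifolds correspond to Lie triple systems. In a general homogeneous space their tangent spaces have to be invariant under the curvature tensor and all of its covariant derivatives. Tojo~\cite{T} gave this condition an algebraic form for naturally reductive spaces, but it has been solved only for a few families.

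Olmos and Rodr\'iguez-V\'azquez~\cite{OR} treated the Hopf--Berger spheres, among which are the complex and quaternionic Stiefel manifolds of one-frames. Lorenzo-Naveiro and Rodr\'iguez-V\'azquez~\cite{LR} treated the homogeneous nearly K\"ahler $6$-manifolds. The work closest to the present one is that of Gorodski, Kollross and Rodr\'iguez-V\'azquez~\cite{GKR}, who classified the maximal totally geodesic submanifolds of $V_2(\R^n)$. Their proof relies on the fact that $V_2(\R^n)$ is a circle bundle over a Grassmannian, and they asked whether the classification extends to $k$-frames, $k\ge3$, over $\R$, $\C$ and $\H$. Ferreira~\cite{F} recently adapted their method to the flag manifolds $F_{1,2}(\C^n)$, which are $2$-sphere bundles over Grassmannians of rank two. As far as we know, no Stiefel manifold with $3\le k\le n-2$ has been treated.

In this paper we deal with all $k$ at once. Let $\F\in\{\R,\C,\H\}$ and $1\le k<n$. Write $M=V_k(\F^n)=G/H$, where $G$ is $\mathsf O(n)$, $\mathsf U(n)$ or $\mathsf{Sp}(n)$ and $H$ is the subgroup fixing $\F^k$ pointwise. We give $M$ the normal metric induced by
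\[
\langle X,Y\rangle=-\tfrac12\operatorname{Re}\tr(XY),\qquad X,Y\in\Lg,
\]
and identify its tangent space at $o=eH$ with $\Lm=\Lh^\perp\subset\Lg$. Our main result is the following.

\begin{thm}\label{main}
Let $k\ge2$ and $n\ge\max\{2k,\,2+\binom k2\}$. Up to congruence, the connected complete maximal totally geodesic submanifolds of $V_k(\F^n)$ of dimension at least two are precisely:
\begin{enumerate}
\item $V_k(\F^{n-1})$;
\item $V_a(\F^p)\times V_b(\F^q)$, where $a+b=k$, $p+q=n$, $1\le a\le p$ and $1\le b\le q$;
\item $V_{k/2}(\C^{n/2})$, if $\F=\R$ and $k,n$ are even;
\item $V_k(\R^n)$, if $\F=\C$; and $V_{k/2}(\H^{n/2})$, if $\F=\C$ and $k,n$ are even;
\item $V_k(\C^n)$, if $\F=\H$.
\end{enumerate}
All of them are reflective.
\end{thm}

Here $V_a(\R^a)$ stands for $\mathsf{SO}(a)$. For $k=2$ the hypothesis reads $n\ge4$, so the case $\F=\R$, $k=2$ is \cite[Theorem~1.1]{GKR}. For $k=3$ and $k=4$ it reads $n\ge6$ and $n\ge8$.

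The second result needs neither maximality nor a bound on $n$. A \emph{diagonal} subspace of $\Lm$ is the tangent space of a diagonally embedded real, complex or quaternionic Stiefel manifold; see Subsection~\ref{ss:tg}.

\begin{thm}\label{structure}
Let $1\le k<n$, and let $\Sigma$ be a connected complete totally geodesic submanifold of $V_k(\F^n)$ through $o$. Then $T_o\Sigma$ is an orthogonal sum $\Ls_0\oplus\Ls_1\oplus\dots\oplus\Ls_r$ of subspaces which commute with each other in $\Lg$, such that:
\begin{enumerate}
\item $\Ls_0$ is a Lie triple system of $\Lg$, and the subalgebra $\Ls_0+[\Ls_0,\Ls_0]$ lies in $\Lm$;
\item each $\Ls_i$, $i\ge1$, is diagonal or tangent to a totally geodesic submanifold of constant positive curvature.
\end{enumerate}
The manifold $\Sigma$ is locally a Riemannian product of Stiefel manifolds and a symmetric space. If $\Sigma$ is maximal, then it is locally symmetric or of one of the five types in Theorem~\ref{main}.
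\end{thm}

The quadratic bound in Theorem~\ref{main} cannot be avoided. By Lagrange's identity, for each unit vector $x\in\R^k$ the map
\begin{equation}\label{lagrange}
\varphi(x)\colon\R^k\to\R\oplus\Lambda^2\R^k,\qquad v\mapsto(\langle x,v\rangle,\ x\wedge v),
\end{equation}
is a linear isometric embedding, that is, a $k$-frame.

\begin{thm}\label{sharp}
For $k\ge4$ and $n=1+\binom k2$, the map $\varphi$ embeds $S^{k-1}$ as a maximal totally geodesic submanifold of $V_k(\R^n)$. The manifold $V_3(\R^5)$ has a maximal totally geodesic submanifold which is an orbit of $\mathsf{SO}(3)$ acting irreducibly on $\R^5$. Neither example is of a type in Theorem~\ref{main}. Hence, for $\F=\R$, the bound in that theorem is optimal for every $k\ge3$.
\end{thm}

We do not diagonalize Jacobi operators case by case. In the non-symmetric case we use the distribution of symmetry of Olmos, Reggiani and Tamaru~\cite{ORT} (see~\cite{COR} for recent work on it), applied to $\Sigma$ rather than to $M$. Its orthogonal complement turns out to be horizontal over the Grassmannian and to generate a matrix algebra. In the symmetric case, closed geodesics restrict the root system of $\Sigma$, and a dimension count in an exterior algebra yields the bound on $n$. The pattern behind that count is the one found by Neal and Russo~\cite{NR} for Hilbertian operator spaces, although we do not use their results.

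For $n$ below the bound, we do not list the locally symmetric maximal submanifolds that Theorem~\ref{structure} allows. Nor do we address the question on polar actions raised in~\cite{GKR}.

\section{Preliminaries}

\subsection{The reductive decomposition}

We regard $E=\F^n$ as a Euclidean space, with scalars acting on the right, and write ${}^t$ for adjoints. Put $V=\F^k$ and $W=V^\perp$, and let $\pi$ be the orthogonal projection of $E$ onto $V$. The elements of $\Lm$ are the $\F$-linear maps
\[
X=(A_X,B_X)=\begin{pmatrix}A_X&-B_X^t\\ B_X&0\end{pmatrix},\qquad A_X^t=-A_X .
\]
Thus $\Lm=\Lz\oplus\Lp$, where $\Lz=\{B_X=0\}$ is vertical and $\Lp=\{A_X=0\}$ is horizontal for the fibration over the Grassmannian. We identify $x\in\Lp$ with $B_x$, and put
\[
S_X=B_X^tB_X,\qquad K_X=W\cap\ker X=\ker B_X^t .
\]
Note that $XW\subset V$ and $W=\im B_X\oplus K_X$. The components of $[X,Y]$ in $\Lh$ and $\Lm$ are
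\begin{align*}
h(X,Y)&=B_YB_X^t-B_XB_Y^t,\\
T(X,Y)=T_XY&=\bigl([A_X,A_Y]+B_Y^tB_X-B_X^tB_Y,\ B_XA_Y-B_YA_X\bigr).
\end{align*}

\subsection{Totally geodesic submanifolds}\label{ss:tg}

A subspace $\Ls\subset\Lm$ is \emph{totally geodesic} if it is tangent to a totally geodesic submanifold. Intersections of such subspaces are again totally geodesic. From now on $\Sigma$ denotes the complete simply connected manifold which is totally geodesically immersed in $M$ with $T_o\Sigma=\Ls$. The tangential part of a Killing field of $M$ is a Killing field of $\Sigma$, so $\Sigma$ is homogeneous \cite[Ch.~VII, \S8]{KN}. We call $\Ls$ \emph{symmetric} if $\Sigma$ is a symmetric space.

The geodesics through $o$ are the curves $e^{tX}o$, $X\in\Lm$. Hence, if a subalgebra $\Ll\subset\Lg$ satisfies $\Ll=(\Ll\cap\Lh)+(\Ll\cap\Lm)$, then $\Ll\cap\Lm$ is totally geodesic. In particular, $\cA\cap\Lm$ is totally geodesic for every real subalgebra $\cA\subset\End_\F(E)$ which is closed under adjoints and under multiplication by $\pi$.

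Suppose that such an $\cA$ is simple and is generated by horizontal elements. Then $\cA\cong\End_{\F'}(\F'^m)$ with $\F'\in\{\R,\C,\H\}$, and it acts on $\cA E$ by copies of its standard representation. The map $\pi$ acts in $\cA$ as a projection of some rank $j$ with $0<j<m$. So $\cA\cap\Lm$ is tangent to a copy of $V_j(\F'^m)$ carrying a multiple of its normal metric. These are the \emph{diagonal} subspaces.

\subsection{Reflective submanifolds}\label{ss:refl}

Let $J\ne\pm1$ be an orthogonal map of $E$ commuting with $\pi$ which is an $\F$-linear involution, an $\F$-linear complex structure (for $\F=\R,\H$), or an antilinear map with $J^2=\pm1$ (for $\F=\C$). Conjugation by $J$ induces an involutive isometry of $M$. The component of its fixed point set through $o$ is a reflective submanifold with tangent space $\Lm^J=\{X\in\Lm:XJ=JX\}$.

Involutions give the types (i) and (ii) of Theorem~\ref{main}, and submanifolds of type (i). Complex structures give (iii) and (v), and antilinear maps give (iv). We call $\Lm^J$ \emph{standard} if it is of one of these five types.

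A subspace $\Ls\subset\Lm$ is \emph{full} if $\Ls$, $\pi$ and $1$ generate $\End_\F(E)$ as a real algebra. In that case no proper non-zero real subspace of $E$ is invariant under $\Ls$ and $\pi$.

\begin{lem}\label{notfull}
A subspace of $\Lm$ is contained in a standard subspace if and only if it is not full.
\end{lem}

\begin{proof}
A standard subspace is clearly not full. If $\Ls$ is not full, then by the double commutant theorem the commutant $\mathcal C$ of $\Ls$ and $\pi$ in $\End_\R(E)$ is larger than $\F$. It is closed under adjoints. If $\mathcal C$ contains a self-adjoint $\F$-linear map which is not scalar, then an eigenspace of this map shows that $\Ls$ lies in a subspace of type (i) or (ii).

Suppose there is no such map. For $\F=\R,\H$, the algebra $\mathcal C$ is the tensor product of its $\F$-linear part with the scalars, so it contains a skew $\F$-linear map $J\ne0$. For $\F=\C$, it contains an antilinear map $J\ne0$ which is self-adjoint or skew. In both cases $J^2$ is $\F$-linear and self-adjoint, hence a real scalar, and we rescale $J$.
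\end{proof}

\subsection{The curvature}

By \cite[Ch.~X, \S3]{KN},
\begin{equation}\label{curv}
R(X,Y)Z=-[h(X,Y),Z]-\tfrac12T(T(X,Y),Z)+\tfrac14[T_X,T_Y]Z .
\end{equation}
So the Jacobi operator $R_X=R(\cdot,X)X$ is $Q_X-\frac14T_X^2$, where $Q_XY=(0,h(X,Y)B_X)$. Moreover $\langle Q_XY,Y\rangle=|h(X,Y)|^2$, and
\begin{equation}\label{sec}
\langle R_XY,Y\rangle=\tfrac14|[X,Y]|^2+\tfrac34|h(X,Y)|^2 .
\end{equation}
In particular, two vectors spanning a plane of zero curvature commute in $\Lg$.

After translation back to $o$, parallel transport along $e^{tX}o$ is given by $e^{-tT_X/2}$ \cite[Lemma~3.1]{T}. In a parallel frame, the Jacobi operator along this geodesic is therefore
\[
R_X(t)=e^{tT_X/2}R_Xe^{-tT_X/2}.
\]
Write $A,B,S$ for $A_X,B_X,S_X$ and $h$ for $h(X,Y)$. The derivative $R_X'=\frac12[T_X,Q_X]$ at $t=0$ is given by
\begin{equation}\label{Rprime}
2R'_XY=-\bigl(2B^thB,\ hBA+h(X,T_XY)B\bigr).
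\end{equation}
For $a\in\Lz$ this reduces to
\begin{equation}\label{Rvert}
R'_Xa=(0,-BaB^tB).
\end{equation}
For $w\in K_X$ we have $(T_XY)w=AYw$ and $(Q_XY)w=SYw$. Hence
\begin{equation}\label{Rw}
(R_X(t)Y)w=e^{tA/2}\bigl(S-\tfrac14A^2\bigr)e^{-tA/2}\,Yw\qquad(w\in K_X).
\end{equation}

\begin{lem}\label{rank}
Suppose that $R'_XY=0$ and that $\rank B_X$ is maximal on $\Span\{X,Y\}$. Put $h=h(X,Y)$. Then $YK_X\perp\ker B_X$,
\[
\im h=B_XYK_X\oplus(\im h\cap K_X),
\]
and both summands have the same dimension as $YK_X$.
\end{lem}

\begin{proof}
If $B_Yv\notin\im B_X$ for some $v\in\ker B_X$, then $B_{X+tY}$ has larger rank than $B_X$ for small $t\ne0$. So $B_Y(\ker B_X)\subset\im B_X$, which is the first claim. By \eqref{Rprime} we have $B_X^thB_X=0$, so $h$ maps $\im B_X$ into $K_X$. Also $hw=B_XYw$ for $w\in K_X$. Since $h$ is skew, these two blocks of $h$ have the same rank. Finally, $B_X$ is injective on $YK_X$.
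\end{proof}

\subsection{Restricted roots}\label{ss:roots}

Let $\Ls$ be symmetric. Then $R_X'Y=0$ for all $X,Y\in\Ls$. We call $X_0\in\Ls$ \emph{generic} if it is a regular vector of the symmetric space $\Sigma$ and $\rank B_{X_0}$ is maximal on $\Ls$. Generic vectors form an open dense set.

A generic $X_0$ determines a maximal flat $\La\ni X_0$ and a root decomposition $\Ls=\La\oplus\bigoplus_{\alpha>0}\Ls_\alpha$, where $R_XY=\alpha(X)^2Y$ for $X\in\La$ and $Y\in\Ls_\alpha=\Ls_{-\alpha}$; see~\cite{H}. Let $H_\alpha\in\La$ be the vector orthogonal to $\ker\alpha$ with $\alpha(H_\alpha)=1$. For $0\ne Y\in\Ls_\alpha$, the plane $\Span\{H_\alpha,Y\}$ is totally geodesic. By \eqref{sec}, $\La$ is abelian in $\Lg$, the subspace $\ker\alpha$ commutes with $\Ls_\alpha$, and the tangent spaces of different de~Rham factors of $\Sigma$ commute.

\section{The classification of totally geodesic submanifolds}

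Throughout this section $\Ls$ is a totally geodesic subspace, and $\Pi$ is the orthogonal projection of $\Lg$ onto $\Ls$.

\subsection{A non-symmetric subspace has a diagonal summand}

Let $\cS\subset\Ls$ be the set of values at $o$ of the Killing fields of $\Sigma$ whose covariant derivative vanishes at $o$. Put $\cH=\Ls\ominus\cS$. The same definitions at the other points give distributions on $\Sigma$ which are invariant under all its isometries. For $Y\in\cS$, the curvature tensor of $\Sigma$ satisfies $\nabla_YR=0$.

\begin{lem}\label{SH}
We have $\cH\subset\Lp$, $\ [\cS,\cH]\subset\cH$ and $T(\cH,\cH)\subset\Ls\cap\Lz\subset\cS$.
\end{lem}

\begin{proof}
The Killing field $Z^*$ of $Z\in\Lg$ has value $Z_\Lm$ at $o$, and its covariant derivative there is $\ad_{Z_\Lh}+\frac12T_{Z_\Lm}$. For $a\in\Lz$, the isometries $gH\mapsto e^{ta}ge^{-ta}H$ fix $o$, and their Killing field has derivative $T_a$. Subtracting half of this field from $a^*$, we get a Killing field of $M$ with value $a$ and zero derivative (cf.~\cite{ORT}). Its tangential part shows that $\Pi a\in\cS$. Hence $\Ls\cap\Lz\subset\cS$ and $\cH\perp\Lz$. Since $M$ is homogeneous, the same argument shows that the distribution $\cH$ is horizontal at every point of $\Sigma$.

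Let $Z$ lie in $\Lh$, in $\Lm\ominus\Ls$ or in $\cS$. Then $\Sigma$ has a Killing field vanishing at $o$ whose derivative is $\Pi\ad_Z|_\Ls$ or half of it. In the first two cases it is the tangential part of $Z^*$. In the third case we subtract from that a Killing field with value $Z$ and zero derivative. The flow of this field preserves $\cS$, so
\[
\langle Z,[Y,x]\rangle=\langle[Z,Y],x\rangle=0\qquad(Y\in\cS,\ x\in\cH).
\]
The three subspaces span $\Lg\ominus\cH$. Thus $[Y,x]\in\cH$.

Finally let $x,y\in\cH$ and $a=T(x,y)\in\Lz$. Transport $y$ by the flow of $x^*$, and also by the flow of the tangential part of $x^*$. This gives two horizontal vector fields along curves with initial velocity $x$. Their covariant derivatives at $o$ are $\frac12a$ and $\frac12\Pi a$. The vertical part of the derivative of a horizontal field depends only on the value of the field and on the velocity. So the vertical part of $\Pi a$ is $a$. Then $|\Pi a|\ge|a|$, which forces $a\in\Ls$.
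\end{proof}

\begin{prop}\label{nonsym}
If $\Ls$ is not symmetric, then there is a non-zero $\pi$-invariant $\F$-subspace $E_1\subset E$ such that $\Ls=\Ls'\oplus\Ls''$, where $\Ls'\ne0$ is a sum of commuting diagonal subspaces annihilating $E_1^\perp$, and $\Ls''$ is a totally geodesic subspace annihilating $E_1$. If moreover $\Ls$ is full, then $\Ls=\Lm$.
\end{prop}

\begin{proof}
\emph{Step 1: triple products.} Let $x,y,z\in\cH$. By Lemma~\ref{SH},
\[
z(y^tx-x^ty)=[z,T(x,y)]\in\cH,
\]
and all terms of \eqref{curv} that involve $T$ lie in $\cH$. Since $R(x,y)z\in\Ls$, the vector $[h(x,y),z]=(yx^t-xy^t)z$ lies in $\Ls$. It is orthogonal to $\cS$, because $[z,\cS]\subset\Lm$. So it also lies in $\cH$. Therefore the class $\tau(x,y,z)$ of $xy^tz$ in $\Lp/\cH$ is totally symmetric in $x,y,z$.

Let $\Lh_1$ be the span of $h(\cH,\cH)$. It acts on $\cH$ by skew maps. For $\eta\in\Lh_1$ we have $x(\eta y)^tz=-xy^t(\eta z)$. By symmetry, moving $\eta$ from any argument of $\tau$ to any other changes the sign. Three such moves return $\eta$ to its starting place, so
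\begin{equation}\label{tau}
\tau(\eta x,y,z)=0 .
\end{equation}

Write $\cH=\cH_1\oplus\cH_2$, where $\cH_1=\Lh_1\cH$ and $\cH_2$ is the common kernel of $\Lh_1$. Put $W_1=\Lh_1W$. An element $x\in\cH$ lies in $\cH_1$ if and only if $\im x\subset W_1$, and in $\cH_2$ if and only if $\im x\perp W_1$. By \eqref{tau}, $\cH_1\cH_1^t\cH_1\subset\cH_1$. For $x\in\cH_2$ and $y\in\cH$ we have $|h(x,y)|^2=\langle h(x,y)x,y\rangle=0$. Thus $\Lh_1$ is spanned by $h(\cH_1,\cH_1)$, and $W_1=\cH_1V$.

\smallskip
\emph{Step 2: $\cH_1\ne0$.} Otherwise $h(\cH,\cH)=0$, and then $h(\cH,\Ls)=0$ by Lemma~\ref{SH}. Let $x\in\cH$. Then $\ad_x$ maps $\Ls$ into $\cH+(\Ls\cap\Lz)$. So parallel transport of $\Ls$ along $e^{tx}o$ is given by $e^{-t\ad_x/2}$. This preserves the first term of \eqref{sec}. The second term has zero derivative, because $h([x,\Ls],\Ls)=0$. Hence $\nabla_xR=0$ on $\Ls$. The same holds in the directions of $\cS$, so the homogeneous space $\Sigma$ is symmetric, contrary to assumption.

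\smallskip
\emph{Step 3: the splitting.} Put $V_1=\cH_1^tW$ and $E_1=V_1\oplus W_1$. By Step~1, the span $\cA$ of the blocks $\cH_1$, $\cH_1^t$, $\cH_1^t\cH_1$ and $\cH_1\cH_1^t$ is an algebra. It is closed under adjoints and under multiplication by $\pi$. It is therefore semisimple, and its unit is the projection onto $E_1$. In particular, the projection $\pi_1$ onto $V_1$ lies in the span of $\cH_1^t\cH_1$. The space $\Ls'=\cA\cap\Lm$ is a sum of commuting diagonal subspaces. It is spanned by $\cH_1$ and $T(\cH_1,\cH_1)$, so it lies in $\Ls$. We claim that every element of $\Ls$ agrees on $E_1$ with an element of $\Ls'$.

Let $y\in\cH_2$ and $x\in\cH_1$. Then $xy^t=yx^t$, and the two sides have orthogonal images, so both vanish. Hence $y$ annihilates $E_1$.

Now let $Y=(A,B)\in\cS$. For $x\in\cH$, the relation $[x,Y]\in\cH$ means that
\[
Bx^t=xB^t,\qquad B^tx=x^tB,\qquad xA\in\cH .
\]
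For $x,y\in\cH$ and $a=T(x,y)$, the first two identities give $h(x,y)B=Ba$. Since $a\in\Ls$ and $Y\in\cS$, we have $R'_Ya=0$. By \eqref{Rvert}, $h(x,y)BB^tB=0$, so $h(x,y)B=0$. Thus $\im B\perp W_1$. For $x\in\cH_1$, the map $Bx^t=xB^t$ has image in $\im B\cap W_1=0$, so $BV_1=0$. Finally $xA\in\cH_1$ for $x\in\cH_1$, so $\pi_1A$ lies in the span of $\cH_1^t\cH_1$. Hence $A$ preserves $V_1$ and $\pi_1A\in\Ls'$. This proves the claim.

It follows that $\Ls=\Ls'\oplus\Ls''$ with $\Ls''=\{Y\in\Ls:YE_1=0\}$, which is an intersection of totally geodesic subspaces. If $\Ls$ is full, then $E_1=E$. So $\cA$ contains $\Ls$, $\pi$ and $1$, and $\Ls=\cA\cap\Lm=\Lm$.
\end{proof}

\subsection{Totally geodesic surfaces}

Let $P\subset\Lm$ be a totally geodesic plane of positive curvature. The corresponding simply connected surface is homogeneous, hence a round sphere. Call $U\in P$ \emph{normalized} if $R_U$ has the eigenvalue $1$ on $P$. Let $X,Y$ be an orthogonal basis of $P$ consisting of normalized vectors, and put
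\begin{gather*}
W_P=\im h(X,Y),\qquad V_P=PW_P,\qquad E_P=V_P\oplus W_P,\\
\Phi_P=\{\xi\in E:\ U^3\xi=-U\xi\text{ for all normalized }U\in P\}.
\end{gather*}
These spaces do not depend on the basis. We write $\ker P$ for the common kernel of the elements of $P$.

\begin{lem}\label{plane}
The following statements hold.
\begin{enumerate}
\item The eigenvalues of $X$ lie in $i\Z$.
\item $W_P$ is the orthogonal sum of $XV_P$ and $YV_P$. On $V_P$ we have $X^2=Y^2=-1$ and $XY=YX=0$.
\item $[X,Y]$ maps $W\cap E_P^\perp$ into $V$.
\item $\Phi_P=E_P\oplus E_P'\oplus\ker P$ is an orthogonal sum of $P$-invariant subspaces, where $X^2=Y^2=-1$ and $XY=-YX$ on $E'_P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The geodesic $e^{tX}o$ closes up at time $2\pi$, so $e^{2\pi X}$ fixes $V$ pointwise. Since $E=V+XV+\ker X$, we get $e^{2\pi X}=1$.

(ii) Assume first that $\rank B_X$ and $\rank B_Y$ are maximal on $P$. This excludes only finitely many bases. Write $A,B,S$ for $A_X,B_X,S_X$ and $h$ for $h(X,Y)$. Let $u\in YK_X$, and decompose it into complex eigenvectors $u_\theta$ of $A$, with $Au_\theta=i\theta u_\theta$. Since $R_X(t)Y=Y$ for all $t$, formula \eqref{Rw} gives
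\[
Su_\theta=(1-\theta^2/4)u_\theta .
\]
So $u_\theta=0$ for $|\theta|>2$. For $|\theta|=2$ we have $u_\theta\in\ker B$, which is orthogonal to $u$ by Lemma~\ref{rank}, so again $u_\theta=0$. If $|\theta|<2$ and $u_\theta\ne0$, then $X$ preserves $\Span\{u_\theta,Bu_\theta\}$ and has the eigenvalues $i(\theta/2\pm1)$ there. By (i), $\theta=0$. We conclude that $A=0$ and $S=1$ on $YK_X$.

Lemma~\ref{rank} now gives $XW_P=YK_X$, and likewise $YW_P=XK_Y$. The spaces $W_P\cap K_X$ and $W_P\cap K_Y$ both have half the dimension of $W_P$. They meet trivially, because $h$ vanishes on $K_X\cap K_Y$ and is injective on $W_P$. Hence
\[
YW_P=Y(W_P\cap K_X)\subset YK_X=XW_P .
\]
By symmetry $XW_P=YW_P=V_P$, and $\dim W_P=2\dim V_P$.

By continuity, for every normalized $U\in P$ we have $A_U=0$ and $S_U=1$ on $V_P$, and $UV_P\subset W_P$. Polarizing $S_U=1$, we see that $B_X^tB_Y$ is skew on $V_P$. The identity $B_X^thB_X=0$ says that it is symmetric on $V_P$. So it vanishes there, and (ii) follows.

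(iii) The space $E_P^\perp$ is invariant under $P$ and $\pi$, and $h$ vanishes on it. So $[X,Y]$ acts on it as an element of $\Lm$.

(iv) Restrict all operators to $E_P^\perp$, where $h=0$. By \eqref{Rprime}, $Q_XT_XY=0$, so $h(X,T_XY)=0$. Together with $R_XY=Y$ this gives $[X,[X,Y]]=-4Y$. Likewise $[Y,[Y,X]]=-4X$. Thus $X$ and $Y$ define a representation of $\mathfrak{su}_2$. On an irreducible complex summand of dimension $j+1$, each normalized $U$ has the eigenvalues $ij,i(j-2),\dots,-ij$.

Let $\xi\ne0$ lie in such a summand and satisfy $U^3\xi=-U\xi$ for all normalized $U$. If $j$ is even, then $U\xi=0$ for all $U$, so $j=0$. If $j$ is odd, then $U^2\xi=-\xi$ for all normalized $U$, so $(X\pm iY)^2\xi=0$. Since $X\pm iY$ are the raising and lowering operators, this forces $j=1$. We let $E'_P$ be the isotypic component with $j=1$.
\end{proof}

\subsection{The symmetric case}

In this subsection $\Ls$ is symmetric. Fix a generic $X_0\in\Ls$, use the notation of Subsection~\ref{ss:roots}, and put $K=K_{X_0}$. By Lemma~\ref{rank}, a vector $Y\in\Ls$ annihilates $K$ if and only if $h(X_0,Y)=0$. In particular $\La K=0$. We call a root $\alpha$ \emph{active} if $\Ls_\alpha K\ne0$.

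\begin{lem}\label{root}
Let $0\ne Y\in\Ls_\alpha$ and $P=\Span\{H_\alpha,Y\}$. Then $YK=V_P$ and $YV_P\subset K$, and $\ker\alpha$ annihilates $E_P$.
\end{lem}

\begin{proof}
We have $h(X_0,Y)=\alpha(X_0)h(H_\alpha,Y)$, and $\alpha(X_0)\ne0$. By Lemmas~\ref{rank} and~\ref{plane}, both $YK$ and $W_P\cap K$ have the dimension of $V_P$. Since $W_P\cap K\subset W_P\cap\ker H_\alpha=YV_P$, we get $YV_P\subset K$. Then $V_P=Y^2V_P\subset YK$, and equality holds.

For $Z\in\ker\alpha$, formula \eqref{Rw} gives $(S_Z-\frac14A_Z^2)YK=0$. Both $S_Z$ and $-A_Z^2$ are positive semidefinite, so $ZV_P=0$. As $Z$ commutes with $P$, it also annihilates $W_P$.
\end{proof}

\begin{lem}\label{sphere}
If $\alpha$ is active, then $\Ls^\alpha=\R H_\alpha\oplus\Ls_\alpha$ is tangent to a de~Rham factor of $\Sigma$ which is a round sphere. Moreover, $\Ls\ominus\Ls^\alpha$ annihilates $E_P$ for every plane $P\subset\Ls^\alpha$.
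\end{lem}

\begin{proof}
By Lemma~\ref{root} there is a vector $v\ne0$ with $Z^2v=-\alpha(Z)^2v$ for all $Z\in\La$. Applying Lemma~\ref{plane}(i) to $H_\gamma$, we obtain
\begin{equation}\label{integral}
\alpha(H_\gamma)\in\Z\quad\text{for every active root $\alpha$ and every root $\gamma$.}
\end{equation}

Suppose that some root $\gamma\ne\alpha$ satisfies $\langle\alpha,\gamma\rangle>0$. Then $\alpha(H_\gamma)\ge1$, and $\gamma(H_\alpha)$ is a positive element of $\frac12\Z$. Their product is at most $1$, and they cannot both equal $1$. So $\gamma(H_\alpha)=\frac12$. Now $\delta=\alpha-\gamma$ is a root with $\delta(H_\alpha)=\frac12$. By \eqref{integral}, neither $\gamma$ nor $\delta$ is active.

The space $N=\{Y\in\Ls:YK=0\}$ is an intersection of totally geodesic subspaces, so it is a Lie triple system of $\Sigma$. It contains $\La$, $\Ls_\gamma$ and $\Ls_\delta$. Pass to the non-compact dual of the transvection algebra of $\Sigma$, with restricted root spaces $\Lu_\beta$. The subalgebra $N+[N,N]$ contains $\Lu_{\pm\gamma}$ and $\Lu_{\pm\delta}$. For an $\mathfrak{sl}_2$-triple attached to $\gamma$, the space $\Lu_\delta$ is a weight space of $\bigoplus_j\Lu_{\delta+j\gamma}$, of weight $2\alpha(H_\gamma)-2\ge0$. Hence $[\Lu_{\pm\gamma},\Lu_{\pm\delta}]=\Lu_{\pm\alpha}$, and $\Ls_\alpha\subset N$. This contradicts the activity of $\alpha$. So all roots other than $\pm\alpha$ are orthogonal to $\alpha$, which proves the first statement.

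Let $X,Y\in\Ls^\alpha$ and $Z\in\Ls\ominus\Ls^\alpha$. If $X+Z$ is generic, then Lemma~\ref{root}, applied with $X+Z$ in place of $X_0$, gives $Zh(X,Y)=0$. By density this holds for all $X,Y,Z$. So $Z$ annihilates $W_P$. It also annihilates $V_P=PW_P$, since it commutes with $P$.
\end{proof}

\begin{prop}\label{bound}
Let $\Ls\ne\Lm$ be symmetric and full, with $h(\Ls,\Ls)\ne0$. Then $n\le1+\binom k2$. If equality holds, then $\dim_\R\Ls=k-1$.
\end{prop}

\begin{proof}
In this proof, dimensions of $\F$-subspaces of $E$ are taken over $\F$. Choose the generic vector $X_0$ with $h(X_0,\Ls)\ne0$, so that there is an active root. Fix an active root $\alpha$, put $X=H_\alpha$, and let $Y_1,\dots,Y_q$ be an orthogonal basis of $\Ls_\alpha$ consisting of normalized vectors.

\smallskip
\emph{Step 1: an invariant subspace containing $K$.} Let $\Phi$ be the intersection of the spaces $\Phi_P$ over all planes $P\subset\Ls^\alpha$. Let $\xi\in\Phi$ and $Z,U\in\Ls^\alpha$, with $U$ normalized. Choose a plane $P$ containing $Z$ and $U$. Then $Z\xi\in\Phi_P$ by Lemma~\ref{plane}(iv), so $U^3Z\xi=-UZ\xi$. Hence $\Phi$ is $\Ls^\alpha$-invariant.

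If $w\in K$ and $P=\Span\{X,Y\}$ with $Y\in\Ls_\alpha$, then $Xw=0$ and $Yw\in V_P$. So $w\in E_P+\ker P$. Every $U\in\Ls^\alpha$ lies in such a plane, and therefore $K\subset\Phi$.

\smallskip
\emph{Step 2: decomposition of $K$.} For normalized $Y\in\Ls_\alpha$, the map $Y^2$ preserves $K$ by Lemma~\ref{root}, and $p_Y=-Y^2|_K$ is an orthogonal projection. If $Y\perp Y'$, then $p_Y$ and $p_{Y'}$ commute by Lemma~\ref{plane}(ii) and (iv). So
\[
K=\bigoplus_{I\subset\{1,\dots,q\}}K_I,
\]
where $Y_i^2=-1$ on $K_I$ for $i\in I$, and $Y_i=0$ on $K_I$ for $i\notin I$. Let $w\in K_I$, $i\in I$ and $l\ne i$, and put $P=\Span\{Y_i,Y_l\}$. Lemma~\ref{plane} gives two cases.
\begin{itemize}
\item[(a)] If $l\in I$, then $w\in E'_P$, and $Y_iY_lw=\frac12[Y_i,Y_l]w\in V$.
\item[(b)] If $l\notin I$, then $w=Y_iv$ with $v\in V_P$. On $K$, the map $\sigma=-(Y_iY_l+Y_lY_i)$ is a linear combination of projections $p_Y$ with $Y\in P$. So it preserves $K$ and commutes with $p_{Y_j}$ for $j\ne i,l$. We have $\sigma w=Y_lv$. Therefore $\sigma w\in K_{(I\setminus\{i\})\cup\{l\}}$ and $Y_l\sigma w=Y_iw$.
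\end{itemize}

By (b), $\dim K_I=d_j$ depends only on $j=|I|$. Also by (b), for $|L|<q$ the subspace
\[
V_L=Y_iK_{L\cup\{i\}}\subset V\qquad(i\notin L)
\]
does not depend on $i$. It has dimension $d_{|L|+1}$.

The spaces $V_L$ are mutually orthogonal. Indeed, let $L\ne L'$ and $i\notin L$. If $i\notin L'$, then $V_L$ and $V_{L'}$ are the images under $Y_i$ of two different joint eigenspaces of the projections, and so are orthogonal. If $i\in L'$, then (a) gives $Y_iV_{L'}\subset V$. This is orthogonal to $K$, so $V_{L'}\perp Y_iK$.

Put $V^\alpha=\bigoplus_LV_L=\Ls_\alpha K$, $\ m_\alpha=\dim V^\alpha$ and $K^\alpha=\bigoplus_{I\ne\emptyset}K_I$.

\smallskip
\emph{Step 3: $d_1=0$.} Otherwise take $0\ne v\in V_\emptyset$. Then $Y_iv\in K_{\{i\}}$, and $v\in V_P$ for $P=\Span\{X,Y_i\}$ and all $i$. It follows that $\Ls^\alpha v\subset W$, and that $ZZ'v\in\R v$ for $Z,Z'\in\Ls^\alpha$. By Lemma~\ref{sphere}, the real subspace $\R v+\Ls^\alpha v$ is invariant under $\Ls$ and $\pi$. Since $\Ls$ is full, this subspace is $E$. Then $V=\R v$ and $\Ls=\Lm$, a contradiction.

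Consequently $d_j\ne0$ for some $j$ with $2\le j\le q$, and
\[
m_\alpha=\sum_{j\ge2}\binom q{j-1}d_j\ge q .
\]
Since $\binom qj\le\frac{q-1}2\binom q{j-1}$ for $j\ge2$, we obtain
\begin{equation}\label{count}
\dim K^\alpha=\sum_{j\ge2}\binom qjd_j\le\frac{q-1}2\,m_\alpha\le\binom{m_\alpha}2 .
\end{equation}

\smallskip
\emph{Step 4: $\rank B_{X_0}\le k-2$.} Take $0\ne w\in K_I$ with distinct $i,l\in I$, and put $v=Y_lw$ and $u=Y_iv$. Then $u\in V$ by (a). Lemmas~\ref{root} and~\ref{plane}(ii) give $Xv\in W$ and $X^2v=-v$.

Let $P=\Span\{X,Y_i\}$. The vector $v\in V_{I\setminus\{l\}}$ is orthogonal to $V_P=Y_iK$, and it lies in $\Phi$ by Step~1. Hence $v\in E'_P$. Therefore
\[
Xu=-Y_iXv\in V,\qquad X(Xu)=-u\in V,\qquad Y_iu=-v\in V .
\]
So $u$ and $Xu$ are non-zero vectors of $\ker B_X$. They are $\F$-independent, because $u\in\ker B_{Y_i}$ while $Xu\in Y_iW\perp\ker B_{Y_i}$. By Lemma~\ref{sphere}, $\Ls\ominus\Ls^\alpha$ annihilates $w$. It commutes with $\Ls^\alpha$, so it annihilates $u$ and $Xu$ too. Thus $u,Xu\in\ker B_{X_0}$.

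\smallskip
\emph{Step 5: conclusion.} Now let $\alpha$ run through the positive active roots. The orthogonal complement of $\sum_\alpha K^\alpha$ in $K$ is annihilated by $\Ls$, so it is zero by fullness. On $V^\alpha$ we have $Z^2=-\alpha(Z)^2$ for all $Z\in\La$, so the spaces $V^\alpha$ are mutually orthogonal. By Lemma~\ref{rank} they are orthogonal to $\ker B_{X_0}$. Hence $\sum_\alpha m_\alpha\le\rank B_{X_0}\le k-2$, and \eqref{count} yields
\[
n-k=\rank B_{X_0}+\dim K\le k-2+\sum_\alpha\binom{m_\alpha}2\le k-2+\binom{k-2}2=\binom{k-1}2 .
\]
This is the inequality $n\le1+\binom k2$.

If equality holds, there is a single positive active root $\alpha$, and $q=m_\alpha=k-2$. Then $V=V^\alpha\oplus u\F\oplus(Xu)\F$. So $\Ls\ominus\Ls^\alpha$ annihilates $V$ and is therefore zero. Thus $\dim_\R\Ls=q+1=k-1$.
\end{proof}

\begin{prop}\label{group}
Let $\Ls$ be symmetric with $h(\Ls,\Ls)=0$. Then $\Ls$ is a Lie triple system of $\Lg$, and the subalgebra $\Ll=\Ls+[\Ls,\Ls]$ lies in $\Lm$. If moreover $\Ls$ is full and $\dim\Ls\ge2$, then $n<2k$.
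\end{prop}

\begin{proof}
Let $X,Y\in\Ls$. By \eqref{Rprime}, $Q_XT_XY=0$, so $h(X,T_XY)=0$. Hence $[X,[X,Y]]=T_X^2Y=-4R_XY\in\Ls$. This proves the first statement.

Suppose that $\Ls$ is full, and let $X\in\Ls$ be generic. By Lemma~\ref{rank}, $\Ls$ annihilates $K_X$, so $K_X=0$ and $n\le2k$. Assume that $n=2k$. Then $B_X$ is bijective, $X$ is invertible and $XW=V$.

We claim that $X$ is central in $\Ll$. If not, there is a non-zero $Y\in\Ll\otimes\C$ with $[X,Y]=i\theta Y$ and $\theta\ne0$. It acts on $E\otimes_\R\C$, and its adjoint $Y^*$ also lies in $\Ll\otimes\C$. Since $[Y^*,Y]\in\Lm\otimes\C$, we have
\[
|Yw|=|Y^*w|\qquad(w\in W\otimes\C).
\]
The map $X^{-1}Y$ preserves $W\otimes\C$. It is nilpotent, because it shifts the eigenvalues of $X$ by $i\theta$. If $YW\ne0$, there is thus some $w\in W\otimes\C$ such that $w'=X^{-1}Yw$ is non-zero and $Yw'=0$. Then $Y^*w'=0$, hence $Y^*Xw'=0$, and
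\[
|Xw'|^2=\langle Yw,Xw'\rangle=\langle w,Y^*Xw'\rangle=0,
\]
which is absurd. So $YW=0$, and $YV=YXW=(X-i\theta)YW=0$. This contradicts $Y\ne0$ and proves the claim.

Generic vectors are dense, so $\Ls$ is abelian. For $Y\in\Ls$, the map $X^{-1}Y$ is self-adjoint and $\F$-linear. It commutes with $\Ls$, and with $\pi$ because it preserves $W$. By fullness it is a real scalar. Hence $\dim\Ls=1$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{structure}]
Apply Proposition~\ref{nonsym} repeatedly. This splits $T_o\Sigma$ into diagonal subspaces and a symmetric subspace $\Ls$, which act on mutually orthogonal $\pi$-invariant subspaces of $E$. The submanifold is locally the corresponding Riemannian product.

Let $\Ls_0\subset\Ls$ be the sum of the tangent spaces of those de~Rham factors on which $h$ vanishes. Different factors commute, so $h(\Ls_0,\Ls_0)=0$, and Proposition~\ref{group} applies to $\Ls_0$. Each remaining factor has an active root for a suitable generic vector. By Lemma~\ref{sphere} it is a round sphere.

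Finally, a proper totally geodesic subspace which is not symmetric is not full, by Proposition~\ref{nonsym}. If it is maximal, then it is standard by Lemma~\ref{notfull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Ls\ne\Lm$ be totally geodesic with $\dim\Ls\ge2$. If $\Ls$ were full, it would be symmetric by Proposition~\ref{nonsym}. Propositions~\ref{bound} and~\ref{group} would then give $n\le1+\binom k2$ or $n<2k$. So $\Ls$ is not full, and by Lemma~\ref{notfull} it lies in a standard subspace. It remains to show that an inclusion $\Lm^J\subset\Lm^{J'}$ of standard subspaces is an equality.

If $J$ is of type (iii), (iv) or (v), then $\Lm^J$ and $\pi$ generate the centralizer of $J$ in $\End_\F(E)$. This algebra leaves no proper non-zero $\F$-subspace invariant, so $J'$ is also of one of these types. The centralizers of $J$ and $J'$ then have the same dimension, so they coincide.

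If $J$ is of type (i) or (ii), let $E'$ and $E''$ be its eigenspaces. One of them, say $E'$, meets both $V$ and $W$ non-trivially. The algebra generated by $\Lm^J$ and $\pi$ contains $\End_\F(E')$. So $J'$ preserves $E'$ and acts there as right multiplication by a scalar. This excludes the types (iii)--(v). Hence $J'$ is an $\F$-linear involution equal to $\pm1$ on $E'$. It also equals $\pm1$ on $E''$, since no proper non-zero $\F$-subspace of $E''$ is invariant under $\Lm^J$ and $\pi$. Thus $J'=\pm J$.
\end{proof}

\section{Maximal totally geodesic submanifolds below the bound}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $k\ge4$ and $E=\R\oplus\Lambda^2\R^k$, and let $\varphi$ be as in \eqref{lagrange}. Take any unit vector $x\in\R^k$ and use the frame $\varphi(x)$ as the base point. This identifies $V$ with $\R^k$, and $W=\Lambda^2(x^\perp)$. For a unit vector $y\perp x$, the tangent vector $X_y=d\varphi_x(y)=(A,B)$ is given by
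\[
Av=\langle y,v\rangle x-\langle x,v\rangle y,\qquad Bv=y\wedge(v-\langle x,v\rangle x).
\]
Then $BA=0$ and $A^2-B^tB=-1$, that is, $X_y^2=-1$ on $V$. Therefore
\[
e^{tX_y}\varphi(x)=\varphi(x\cos t+y\sin t).
\]
So the embedding $\varphi$ maps every great circle to a geodesic, and its image is totally geodesic. Since $|X_y|^2=k-1$, the image is a round sphere of radius $\sqrt{k-1}$.

Let $\Ls$ be its tangent space. The maps $\pi X_y\pi$ generate $\mathfrak{so}_k$ as a Lie algebra, hence $\End(V)$ as an algebra. The images of the maps $B_{X_y}$ span $W$. So $\Ls$ is full, and by Lemma~\ref{notfull} it lies in no standard subspace. For orthonormal $x,y,z,v$ we have $h(X_y,X_z)(y\wedge v)=z\wedge v$, so $h(\Ls,\Ls)\ne0$.

Let $\Ls'\ne\Lm$ be a totally geodesic subspace containing $\Ls$. It is full, hence symmetric by Proposition~\ref{nonsym}. The equality case of Proposition~\ref{bound} gives $\dim\Ls'=k-1$. Thus $\Ls'=\Ls$, and $\Ls$ is maximal.

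For $k=3$, let $E=\R^5$ be the space of traceless symmetric $3\times3$ matrices, with $\Ll=\mathfrak{so}_3$ acting by commutators. Let $W$ be the plane of diagonal matrices. Then $\Ll W\perp W$, so $\Ll\subset\Lm$ is totally geodesic. It is full, because the representation is absolutely irreducible. A totally geodesic subspace $\Ls'\ne\Lm$ containing $\Ll$ is full and symmetric. Since $5>1+\binom32$, Proposition~\ref{bound} gives $h(\Ls',\Ls')=0$. By Proposition~\ref{group}, $\Ls'$ lies in a subalgebra of $\mathfrak{so}_5$ contained in $\Lm$. The irreducible $\mathfrak{so}_3$ is a maximal subalgebra of $\mathfrak{so}_5$, as its orthogonal complement is an irreducible module of dimension $7$. So $\Ls'=\Ll$.

The largest $n$ excluded by Theorem~\ref{main} is $5$ for $k=3$, and $1+\binom k2$ for $k\ge4$. These are the values in the examples above.
\end{proof}

\end{document}
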